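# A short proof of higher-spin quantum Schur–Weyl duality for $\mathfrak{sl}_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores and Peltola proved that $U_q(\mathfrak{sl}_2)$ and the valenced Temperley–Lieb algebra are each other's commutants on a tensor product of simple modules, and they gave an explicit bimodule decomposition. We reprove this theorem in full, under the same hypothesis. The defining property of the Jones–Wenzl projectors gives a resolution of the identity indexed by link patterns. Linear independence of the link patterns forces this resolution to be orthogonal, and the duality can then be read off. The proof uses no dimension count of commutants, fusion rule, bilinear form, complete reducibility theorem or double centralizer theorem.

## 1. Introduction

### The theorem

For $q\in\mathbb C\setminus\{0,\pm1\}$, let $U=U_q(\mathfrak{sl}_2)$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$. We also allow $q=1$, with $U=U(\mathfrak{sl}_2)$ and $[k]=k$. Fix $N$ such that

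$$[1],[2],\dots,[N]\ \text{ are nonzero.}$$

For $q\ne\pm1$ this is the condition $N<\mathfrak p(q)$ of [FP]. For $q=1$ it is no restriction.

Let $M_s$ be the type-one module of highest weight $s$. For a tuple $\varsigma=(s_1,\dots,s_d)$ of nonnegative integers, put

$$n_\varsigma=s_1+\dots+s_d,\qquad V_\varsigma=M_{s_1}\otimes\dots\otimes M_{s_d}.$$

Section 2 defines the following objects:

- the space $TL(\varpi,\varsigma)$ of valenced tangles from $\varpi$ to $\varsigma$, and the algebra $TL_\varsigma=TL(\varsigma,\varsigma)$;
- the standard module $L^s_\varsigma$, whose basis consists of the link patterns $\alpha$ with $|\alpha|=s$ defects;
- the highest-weight vector $w_\alpha\in V_\varsigma$ of a link pattern $\alpha$.

Let $S_\varsigma=\{s:L^s_\varsigma\neq0\}$.

**Theorem.** *Suppose $n_\varsigma,n_\varpi\le N$.*

1. *The algebra $TL_\varsigma$ acts faithfully on $V_\varsigma$. The images of $TL_\varsigma$ and $U$ in $\operatorname{End}V_\varsigma$ are semisimple, and each is the commutant of the other.*
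2. *The $M_s$ with $s\in S_\varsigma$ form a complete list of pairwise non-isomorphic simple modules for the image of $U$. The $L^s_\varsigma$ with $s\in S_\varsigma$ form such a list for $TL_\varsigma$.*
3. *The vectors $F^\ell w_\alpha$, $0\le\ell\le|\alpha|$, form a basis of $V_\varsigma$. The map $F^\ell w_\alpha\mapsto e_\ell\otimes\alpha$ is an isomorphism of $U\otimes TL_\varsigma$-modules*
$$V_\varsigma\cong\bigoplus_{s\in S_\varsigma}M_s\otimes L^s_\varsigma .$$
4. *The action map $TL(\varpi,\varsigma)\to\operatorname{Hom}_U(V_\varpi,V_\varsigma)$ is bijective.*

Parts 1–3 are the main theorem of Flores and Peltola [FP, Theorem 1.4] and, for $q=1$, their Theorem 1.7. Part 4 and Corollary 6 below give their Theorem 1.6. Their other propositions, including those outside the range $n_\varsigma<\mathfrak p(q)$, are neither used nor treated here.

### Earlier proofs

The case where all $s_i=1$ goes back to Rumer, Teller and Weyl [RTW] for $q=1$ and to Jimbo [Ji] for generic $q$. Du, Parshall and Scott [DPS] treated all $q$, using divided powers. Diagram bases for higher spins appear in Kuperberg [Ku] and Frenkel–Khovanov [FK]. For equal spins, Andersen, Lehrer and Zhang [ALZ] identified the commutant of $U$ by cutting down the theorem of [DPS] with an idempotent. That reduction is short, but it assumes the duality for $M_1^{\otimes n}$.

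The elementary proofs that I know follow one of two routes.

*Counting.* One decomposes the tensor product and checks that the dimension of the commutant equals the number of diagrams. A separate argument then gives injectivity, by triangularity [FP], or surjectivity, by the first fundamental theorem of invariant theory [Ku, §2].

*Fusion.* One proves the rule "$s\otimes1=(s+1)\oplus(s-1)$" by constructing the splitting maps and showing that their normalizing constants do not vanish. One then iterates along the Bratteli diagram. Yamagami [Y] does this with diagrams to prove semisimplicity. Doty and Giaquinto [DG] do it in $M_1^{\otimes n}$, obtain the duality from scratch, and pass to the link-pattern basis by a triangular change of basis.

### What is new

The contribution is the proof. Proposition 5 replaces both routes by a two-step argument that computes no coefficients. It works directly with link patterns and treats all spins at once. Injectivity and surjectivity of the action then come from a single formula.

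Lemmas 1–4 are standard. The first three set up the objects in the statement, and the fourth is the density theorem for the $M_s$. We prove all four so that no work is hidden.

Writing the identity as a Jones–Wenzl projector plus diagrams with fewer through-strands is a familiar device. More generally, idempotents that split off the maps factoring through smaller objects underlie Kuhn's decomposition theorem [Kuh], which builds on work of Kovács, and its generalization in [DLL, §4]. Proposition 5 is in this spirit, but uses none of those results. I know of no earlier proof of the duality by this route.

## 2. The objects

### Modules

We use the conventions of [FP]. The module $M_s$ has basis $e_0,\dots,e_s$, where $e_\ell$ has weight $s-2\ell$ and

$$Fe_\ell=e_{\ell+1},\qquad Ee_\ell=[\ell][s-\ell+1]\,e_{\ell-1}\qquad(e_{-1}=e_{s+1}=0).$$

On a vector of weight $w$, the generator $K$ acts as $q^w$ and $EF-FE$ acts as $[w]$. The coproduct is

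$$\Delta E=E\otimes K+1\otimes E,\qquad \Delta F=F\otimes1+K^{-1}\otimes F,\qquad \Delta K=K\otimes K.$$

When $q=1$, read $K=1$. Put $V=M_1$, with basis $x=e_0$ and $y=e_1$. We write tensors in $V^{\otimes n}$ as words in $x$ and $y$.

### Diagrams

A *diagram* $m\to n$ is a noncrossing pairing of $m$ bottom points and $n$ top points of a rectangle. Let $\mathcal D(m,n)$ be the vector space with these diagrams as basis. The product $ab$ stacks $a$ on top of $b$ and replaces each closed loop by the scalar $\nu=-[2]$. The tensor product is juxtaposition.

A *cup* joins two top points, and a *cap* joins two bottom points. Let $u_i:n-2\to n$ be the diagram with a single cup, joining $i$ and $i+1$. Let $c_i:n\to n-2$ be its reflection. We use two evident facts.

- A diagram with a cup has an innermost cup nested within it, possibly that cup itself. It therefore has the form $u_iD'$. Likewise, a diagram with a cap has the form $D'c_i$.
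- A diagram with no cups and no caps is an identity. A non-identity diagram $n\to n$ has both a cup and a cap.

Let $z=\mathrm i q^{1/2}$, so that $z^2=-q$. Define $u:\mathbb C\to V^{\otimes2}$ and $c:V^{\otimes2}\to\mathbb C$ by

$$u(1)=z\,xy+z^{-1}yx,\qquad c(xy)=z,\quad c(yx)=z^{-1},\quad c(xx)=c(yy)=0.$$

Direct substitution shows that $u$ and $c$ are $U$-linear and satisfy

$$cu=\nu,\qquad (c\otimes1)(1\otimes u)=1_V=(1\otimes c)(u\otimes1).$$

These are the loop and isotopy relations for diagrams. As usual (see [Y, §6]), sending cups to $u$ and caps to $c$ therefore makes $\mathcal D(m,n)$ act by $U$-linear maps $V^{\otimes m}\to V^{\otimes n}$, compatibly with both products.

### Projectors

The following projectors are due to Jones and Wenzl [Jo, W]. The recursion in the proof is that of [FK].

**Lemma 1.** *For each $n\le N$ there is an idempotent $P_n\in\mathcal D(n,n)$, fixed by top-to-bottom reflection, such that*

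- **(a)** *$P_n-1$ is a linear combination of non-identity diagrams;*
- **(b)** *$c_iP_n=0$ and $P_nu_i=0$ for all $i$.*

*Proof.* Take $P_0$ and $P_1$ to be identities. For $n\ge2$, put

$$Q=P_{n-1}\otimes1,\qquad h=c_{n-1}Q,\qquad P=Q+\sum_{j=1}^{n-1}\frac{[j]}{[n]}\,u_jh .$$

Then $P$ satisfies (a). By induction $c_iQ=0$ for $i\le n-2$. Hence $c_kh=c_{n-3}c_kQ=0$ for $1\le k\le n-3$, so every diagram with a cap annihilates $h$ from the left.

The product $c_iu_j$ equals $\nu$ if $j=i$, equals $1$ if $j=i\pm1$, and has a cap otherwise. Therefore

$$[n]\,c_iP=\big([i-1]+\nu[i]+[i+1]\big)h=0 .$$

When $i=n-1$, the term $[i+1]h$ comes from $Q$.

The reflection $P^*$ of $P$ satisfies (a) and $P^*u_i=0$. Thus $(P^*-1)P=0=P^*(P-1)$, that is, $P=P^*P=P^*$. Set $P_n=P$. ∎

### Valenced tangles

From now on, all tuples have sum at most $N$. A tuple $\varsigma$ divides $n_\varsigma$ points into consecutive blocks of sizes $s_1,\dots,s_d$. Put

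$$P_\varsigma=P_{s_1}\otimes\dots\otimes P_{s_d},\qquad TL(\varpi,\varsigma)=P_\varsigma\,\mathcal D(n_\varpi,n_\varsigma)\,P_\varpi .$$

A diagram $n_\varpi\to n_\varsigma$ is *valenced* if no cup or cap has both ends in one block.

**Lemma 2.** *If $D$ is not valenced, then $P_\varsigma DP_\varpi=0$. The elements $P_\varsigma DP_\varpi$ with $D$ valenced form a basis of $TL(\varpi,\varsigma)$.*

*Proof.* The first claim follows from (b), applied to an innermost arc within a block. It shows that the stated elements span.

By (a), every diagram in $P_\varsigma-1$ has a cup within a block, and every diagram in $P_\varpi-1$ has a cap within a block. So

$$P_\varsigma DP_\varpi-D=(P_\varsigma-1)DP_\varpi+D(P_\varpi-1)$$

is a combination of non-valenced diagrams. This proves linear independence. ∎

In this basis, one multiplies two valenced diagrams by stacking them with the projectors in between and discarding the non-valenced terms. This is the definition in [FP]. The unit of $TL_\varsigma$ is $P_\varsigma$.

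Two special cases matter. First, take one block on each side. Only an identity diagram can then be valenced, so

$$TL\big((t),(s)\big)=\begin{cases}\mathbb C\,P_s&\text{if }t=s,\\ 0&\text{if }t\ne s.\end{cases}\tag{1}$$

Second, take one block at the bottom, and put

$$L^s_\varsigma=TL\big((s),\varsigma\big).$$

The basis elements given by Lemma 2 are the *link patterns* of $\varsigma$ with $s$ defects. Their diagrams have $s$ through-strands, no cap, and no cup within a block. The algebra $TL_\varsigma$ acts by left multiplication, and terms in which two defects become joined vanish. So $L^s_\varsigma$ is the standard module of [FP].

The set $S_\varsigma$ is the set called $\mathsf E_\varsigma$ in [FP]. Indeed, a link pattern is built one block at a time. If there are $r$ defects so far, one joins the last $k$ of them to the first $k$ points of the next block, where $0\le k\le\min(r,s_j)$. This leaves $r+s_j-2k$ defects, which is the step rule for the walks defining $\mathsf E_\varsigma$.

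### The action on $V_\varsigma$

**Lemma 3.** *For $s\le N$, the map $e_\ell\mapsto F^\ell x^s$ is an isomorphism of $U$-modules from $M_s$ onto $P_sV^{\otimes s}$.*

*Proof.* Caps kill $x^s$. By (a), $P_s$ therefore fixes $x^s$, and so it fixes each $v_\ell=F^\ell x^s$. The vector $v_\ell$ is a combination of words with exactly $\ell$ letters $y$. It thus has weight $s-2\ell$, and $v_{s+1}=0$. Since $Ev_0=0$, the formula for $EF-FE$ gives

$$Ev_\ell=\big([s]+[s-2]+\dots+[s-2\ell+2]\big)v_{\ell-1}=[\ell][s-\ell+1]\,v_{\ell-1}.$$

So $v_0,\dots,v_s$ are nonzero, hence independent, and they span a copy of $M_s$ in $P_sV^{\otimes s}$.

The relation $P_su_i=0$ says that $P_s(\cdots yx\cdots)=q\,P_s(\cdots xy\cdots)$. Hence the $s+1$ vectors $P_s(x^{s-\ell}y^\ell)$ span $P_sV^{\otimes s}$, and the copy of $M_s$ is the whole image. ∎

We use Lemma 3 to identify $V_\varsigma$ with $P_\varsigma V^{\otimes n_\varsigma}$. Then $TL(\varpi,\varsigma)$ acts by $U$-linear maps $V_\varpi\to V_\varsigma$. In particular, a link pattern $\alpha$ gives a map $M_{|\alpha|}\to V_\varsigma$, and we put

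$$w_\alpha=\alpha(e_0).$$

Concretely, one places $x$ on each defect and $u(1)$ on each cup, and applies $P_\varsigma$. This action and these vectors are those of [FP], with the same normalization.

**Lemma 4.** *The map $U\to\prod_{s=0}^N\operatorname{End}M_s$ is surjective. Consequently, for $s,t\le N$,*

$$\operatorname{Hom}_U(M_t,M_s)=\begin{cases}\mathbb C\,\mathrm{id}&\text{if }t=s,\\ 0&\text{if }t\ne s.\end{cases}\tag{2}$$

*Proof.* Let $0\le a,b\le s$. The element $E^{s-a}F^sE^b$ kills $M_t$ for $t<s$. On $M_s$ it is a nonzero multiple of the matrix unit $e_b\mapsto e_a$. By descending induction on $s$, the image of $U$ contains each factor $\operatorname{End}M_s$. ∎

## 3. Dual link patterns

**Proposition 5.** *To the link patterns $\alpha$ of $\varsigma$ one can assign elements $\alpha^\vee\in TL\big(\varsigma,(|\alpha|)\big)$ such that*

$$\sum_\alpha\alpha\,\alpha^\vee=P_\varsigma,\qquad\qquad \alpha^\vee\beta=\delta_{\alpha\beta}\,P_{|\alpha|}\quad\text{for all link patterns }\alpha,\beta\text{ of }\varsigma.\tag{3}$$

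*Proof. Step 1: the first identity.* For $n\le N$, the identity diagram $1_n$ is a sum of terms $aP_sb$ with $s\le n$, $a\in\mathcal D(s,n)$ and $b\in\mathcal D(n,s)$. This is clear for $n\le1$. For $n\ge2$ it follows by induction, because (a) gives

$$1_n=P_n+\sum_i u_i\,1_{n-2}\,b_i\qquad\text{for some }b_i\in\mathcal D(n,n-2).$$

Take $n=n_\varsigma$ and multiply on both sides by $P_\varsigma$. This writes $P_\varsigma$ as a sum of terms $(P_\varsigma aP_s)(P_sbP_\varsigma)$. The left factor lies in $L^s_\varsigma$. Expand it in link patterns and collect terms. The result has the form $P_\varsigma=\sum_\alpha\alpha\alpha^\vee$.

*Step 2: the first identity forces the second.* Multiply it on the right by a link pattern $\beta$:

$$\beta=\sum_\alpha\alpha\,(\alpha^\vee\beta).$$

By (1), $\alpha^\vee\beta$ is zero if $|\alpha|\ne|\beta|$. Otherwise it equals $\lambda_{\alpha\beta}P_{|\alpha|}$ for a scalar $\lambda_{\alpha\beta}$. Hence $\beta=\sum_{|\alpha|=|\beta|}\lambda_{\alpha\beta}\,\alpha$. Link patterns are linearly independent by Lemma 2, so $\lambda_{\alpha\beta}=\delta_{\alpha\beta}$. ∎

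Step 2 uses only independence in the diagram space. Independence of the vectors $w_\alpha$ will be a consequence.

## 4. Proof of the theorem

**Part 3.** Define

$$\Phi:\bigoplus_{s\in S_\varsigma}M_s\otimes L^s_\varsigma\longrightarrow V_\varsigma,\qquad \Phi(m\otimes\alpha)=\alpha(m).$$

This map commutes with $U$ because $\alpha$ is $U$-linear. It commutes with $TL_\varsigma$ because $(T\alpha)(m)=T(\alpha(m))$. The two identities (3) say that $v\mapsto\sum_\alpha\alpha^\vee(v)\otimes\alpha$ is its inverse. Finally, $\Phi(e_\ell\otimes\alpha)=\alpha(F^\ell e_0)=F^\ell w_\alpha$.

**Part 4.** Consider the tangles $\alpha\beta^\vee$, where $\alpha$ is a link pattern of $\varsigma$, $\beta$ is a link pattern of $\varpi$, and $|\alpha|=|\beta|=s$. By (3), and under $\Phi$, the tangle $\alpha\beta^\vee$ maps the summand $M_s\otimes\beta$ identically onto $M_s\otimes\alpha$ and kills all other summands. So these tangles act by linearly independent operators.

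Now let $f$ belong either to $TL(\varpi,\varsigma)$ or to $\operatorname{Hom}_U(V_\varpi,V_\varsigma)$. In both cases (3) gives

$$f=\sum_{\alpha,\beta}\alpha\,(\alpha^\vee f\beta)\,\beta^\vee ,$$

where the sum runs over all link patterns $\alpha$ of $\varsigma$ and $\beta$ of $\varpi$. The middle factor is a scalar when $|\alpha|=|\beta|$ and zero otherwise. This follows from (1) in the first case and from (2) in the second. Hence the $\alpha\beta^\vee$ form a basis of $TL(\varpi,\varsigma)$, and their images form a basis of $\operatorname{Hom}_U(V_\varpi,V_\varsigma)$.

**Parts 1 and 2.** Take $\varpi=\varsigma$. By part 4, $TL_\varsigma$ acts faithfully, and its image is the commutant of $U$. Its basis elements $\alpha\beta^\vee$ act on the $L^s_\varsigma$ as the matrix units. Together with Lemma 4, this shows that $\Phi$ identifies the images of $TL_\varsigma$ and $U$ with

$$\bigoplus_{s\in S_\varsigma}1\otimes\operatorname{End}L^s_\varsigma\qquad\text{and}\qquad\bigoplus_{s\in S_\varsigma}\operatorname{End}M_s\otimes1 .$$

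Both are products of matrix algebras. So both are semisimple, with the simple modules listed in part 2.

An operator that commutes with every $\alpha\alpha^\vee$ preserves each summand $M_s\otimes\alpha$. If it also commutes with every $\alpha\beta^\vee$, it acts in the same way on all summands with the same $s$. It then lies in the image of $U$. This completes the proof. ∎

## 5. Complements

### The commutant for two modules

The operator $\pi^s_\varsigma=\sum_{|\alpha|=s}\alpha\alpha^\vee$ projects $V_\varsigma$ onto $M_s\otimes L^s_\varsigma$. The following is item 2 of [FP, Theorem 1.6].

**Corollary 6.** *Let $A\in\operatorname{End}V_\varpi$ and $B\in\operatorname{End}V_\varsigma$. Then $BT=TA$ for all $T\in TL(\varpi,\varsigma)$ if and only if there is $g\in U$ with*

$$\pi^s_\varpi(A-g)=0\quad\text{and}\quad(B-g)\pi^s_\varsigma=0\qquad\text{for all }s\in S_\varpi\cap S_\varsigma .$$

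*Proof.* It suffices to test $T=\alpha\beta^\vee$. By (3), the equation $B\alpha\beta^\vee=\alpha\beta^\vee A$ is equivalent to

$$\delta_{\beta\beta'}\,(\alpha')^\vee B\alpha=\delta_{\alpha\alpha'}\,\beta^\vee A\beta'\qquad\text{for all }\alpha',\beta'.$$

Together, these equations say that for each $s\in S_\varpi\cap S_\varsigma$ there is a single $g_s\in\operatorname{End}M_s$ such that $B\alpha=\alpha g_s$ and $\beta^\vee A=g_s\beta^\vee$ whenever $|\alpha|=|\beta|=s$.

By Lemma 4, any such family $(g_s)$ comes from one element $g\in U$. Since $\alpha$ and $\beta^\vee$ are $U$-linear, the conditions become $(B-g)\alpha=0$ and $\beta^\vee(A-g)=0$. By (3), these are the stated conditions. ∎

### The variants in [FP, §6]

Flores and Peltola also state the theorem for right modules. Their right tensor space is the dual of $V^{\otimes n}$, with $U$ and the diagrams acting by precomposition. The proof above applies with products reversed, diagrams reflected, and $E$ and $F$ exchanged. Indeed, reflection fixes the $P_n$, and the matrices of $u$ and $c$ are transposes of each other.

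They also state the theorem for a second bialgebra $\overline U_q$. Its left and right actions are pulled back from those of $U$ along the bialgebra isomorphism

$$\overline E\mapsto q^{-1}EK^{-1},\qquad \overline F\mapsto q^{-1}FK,\qquad \overline K\mapsto K.$$

So these versions follow as well.

### By-products

Complete reducibility of $V_\varsigma$ is contained in part 3. The Clebsch–Gordan rule is its case $d=2$, where there is exactly one link pattern for each $s=|s_1-s_2|,|s_1-s_2|+2,\dots,s_1+s_2$.

The Gram matrix of $L^s_\varsigma$ is invertible. By Lemma 2, each $\alpha^\vee$ is a combination of reflected link patterns, and by (3) the coefficients form the inverse matrix. For example, when $\varsigma=(1,1,1)$, Lemma 1 gives

$$1_3=P_3+u_1u_1^\vee+u_2u_2^\vee,\qquad u_1^\vee=\frac{\nu c_1-c_2}{[3]},\quad u_2^\vee=\frac{\nu c_2-c_1}{[3]}.$$

Since $[3]=\nu^2-1$, these coefficients invert the Gram matrix $(c_iu_j)=\begin{pmatrix}\nu&1\\1&\nu\end{pmatrix}$.
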